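\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Oe}{\Omega^*_\varepsilon}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ge}{\mathbf{e}}
\newcommand{\GE}{\mathbf{E}}
\newcommand{\GI}{\mathbf{I}_3}
\newcommand{\GV}{\mathbf{V}_\varepsilon}
\newcommand{\Te}{\mathfrak{T}_\varepsilon}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
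\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}

\title{A Short Proof of the von-K\'arm\'an Limit for Glued Textiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griso, Orlik and Wackerle showed that the rescaled infimum of the nonlinear
elastic energy of a textile with glued yarns converges to the minimum of a
homogenized von-K\'arm\'an energy. We give a short proof of this theorem. On
each periodicity cell the deformation is written as a rigid motion plus a
remainder, and its continuity from one cell to the next is recorded in one
identity. This identity gives the a priori estimates, and its limit gives the
von-K\'arm\'an strain together with the periodic corrector. The deformation is
not extended into the holes, and no result from plate theory or two-scale
compactness theorem is needed.
\end{abstract}

\section{Introduction}

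Unlike the original analysis of Griso, Orlik and Wackerle \cite{GOW}, this paper
treats a woven structure with glued yarns without comparing it to a solid plate.
The setting is the same: thickness and period are of order $\e$, and the loads
produce an energy of order $\e^5$. For solid plates this scaling leads to the
von-K\'arm\'an model \cite{FJM06} and to its homogenized versions \cite{NV,Vel}.
The main result of \cite{GOW} (Theorems 6.7 and 6.8 there) says that the infimum
of the energy of the textile, divided by $\e^5$, converges to the minimum of a
von-K\'arm\'an energy whose coefficients come from linear cell problems. We
reprove it in Theorems \ref{T1} and \ref{T2}.

The proof in \cite{GOW} extends the deformation into the holes and then applies
a nonlinear Korn inequality for plates \cite{BG}, a decomposition of plate
displacements, and several unfolding theorems \cite{CDG}. Extension is also the
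tool for perforated thin structures in \cite[Remark 3.4]{BV} and \cite{GJN}, and
the later papers \cite{CGO1,CGO2} again rest on decompositions of plate
displacements. Here we apply the rigidity theorem once on each cell and equate
the traces of the deformation on the face shared by two cells. The result is
identity \eqref{match}. As an estimate, it bounds the difference quotients of
the rigid motions. In the limit, it says that the remainder differs from a
periodic field by an explicit quadratic polynomial, and the linearized strain of
this polynomial is the von-K\'arm\'an strain.

The ingredients have antecedents. Rotations on cells of the size of the
thickness, compared with their neighbors, come from Friesecke, James and M\"uller
\cite{FJM02,FJM06}, and so does the form of the test deformations. Proving
periodicity by comparing traces of unfolded functions is an idea of Cioranescu,
Damlamian and Griso \cite{CDG08}, who subtract a constant on each cell where we
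subtract a rigid motion. Interpolation replaces extension in the work of Griso,
Khilkova, Orlik and Sivak \cite{GKOS} on linear elasticity. Limit strains of
atomistic plates are identified through finite differences in \cite{Sch,BS}. Our
contribution is to let one identity do all this work in the nonlinear problem.

Sections \ref{S2}--\ref{S4} fix the tools, the geometry and the problem. The
proof occupies Sections \ref{S5} and \ref{S6}, and the last section compares it
with the original one.

\section{Preliminary rigidity results}\label{S2}

We write $E(v)=\frac12\big((\nabla v)^T\nabla v-\GI\big)$ and
$e(v)=\sym\nabla v$. Besides standard facts on Sobolev spaces, we quote two
results. In both, $O$ is a bounded Lipschitz domain and $C$ depends only on $O$.
\begin{itemize}
\item \emph{Rigidity} \cite[Theorem 3.1]{FJM02}. If $O\subset\R^3$ and
$v\in H^1(O)^3$, there is $R\in SO(3)$ with
$\|\nabla v-R\|_{L^2(O)}\le C\|\dist(\nabla v,SO(3))\|_{L^2(O)}$.
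\item \emph{Korn's inequality} \cite[Chapter I]{OSY}. If $O\subset\R^n$ and
$\psi\in H^1(O)^n$, there are a vector $b$ and a skew-symmetric matrix $B$ with
$\|\psi-b-By\|_{H^1(O)}\le C\|e(\psi)\|_{L^2(O)}$. If $O$ is a square and $\psi$
vanishes on one side, one can take $b=0$ and $B=0$.
\end{itemize}
Two crossing yarns do not form a Lipschitz domain near the corners of their
contact surface, so we need these results for slightly more general sets.

\begin{lemma}\label{Lrig}
Let $O\subset\R^3$ be a connected finite union of bounded Lipschitz domains.
Then Korn's inequality holds in $O$. Moreover, for every $v\in H^1(O)^3$ with
$\det\nabla v>0$ a.e., there are $b\in\R^3$ and $R\in SO(3)$ such that
\[
\|v-b-Ry\|_{H^1(O)}\le C\|E(v)\|_{L^2(O)} .
\]
\end{lemma}

\begin{proof}
If $\det F>0$, then $\dist(F,SO(3))\le|\sqrt{F^TF}-\GI|\le|F^TF-\GI|$. So
rigidity and the Poincar\'e inequality give a suitable rigid motion on each
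Lipschitz piece. When two pieces overlap, their rigid motions differ by at most
$C\|E(v)\|_{L^2(O)}$ in $L^2$ of a fixed ball. Being affine, they do so in
$H^1(O)$. As $O$ is connected, any one of these motions serves for all pieces.
The same argument applies to Korn's inequality.
\end{proof}

\section{The structure}\label{S3}

Greek indices run over $\{1,2\}$, and there is no summation convention. We write
$y=(y',y_3)$, identify $\R^2$ with $\R^2\times\{0\}$, and complete $2\times2$
matrices by zeros to $3\times3$ matrices.

\subsection{The yarns}

Let $\Phi$ be the even $2$-periodic function equal to $-\kappa$ on $[0,\kappa]$,
to $\kappa$ on $[1-\kappa,1]$, and to $\kappa(6s^2-4s^3-1)$ in between, where
$s=(t-\kappa)/(1-2\kappa)$. It satisfies $\Phi(t+1)=-\Phi(t)$. At unit scale,
the middle lines of the yarns are
\[
t\mapsto\big(t,\,q,\,(-1)^{q+1}\Phi(t)\big),\qquad
t\mapsto\big(p,\,t,\,(-1)^{p}\Phi(t)\big),\qquad p,q\in\Z .
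\]
A yarn is swept out by an open square of side $2\kappa$, centered on the middle
line and normal to it, with two horizontal sides. As in \cite{GOW}, $\kappa$ is
small enough for this parameterization to be regular, that is, $\kappa$ times
the maximal curvature is less than $1$. A yarn is then the region between two
Lipschitz graphs over a strip of width $2\kappa$.

\subsection{The whole structure}

At each crossing, two glued yarns fill the block
$(p-\kappa,p+\kappa)\times(q-\kappa,q+\kappa)\times(-2\kappa,2\kappa)$. Let
$\Sc$ be the union of all yarns and blocks. This open set is $2$-periodic in
$y_1$ and $y_2$. With $\om=(0,L)^2$ and $L/(2\e)\in\mathbb N$, the textile and
its reference cell are
\[
\Oe=\e\Sc\cap(\om\times\R),\qquad \Yc^*=\Sc\cap(\Yc'\times\R),\qquad
\Yc'=(0,2)^2 .
\]
Let $\Sigma_\alpha$ be the section of $\Sc$ by the face $y_\alpha=0$ of
$\Yc'\times\R$. We use three properties.
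\begin{itemize}
\item[(a)] $\Yc^*$ is a connected union of six pieces of yarn and nine boxes, so
Lemma \ref{Lrig} applies to it.
\item[(b)] $\Sigma_\alpha$ is a nonempty open subset of a plane, and
$\Sigma_\alpha+(-\kappa,\kappa)\Ge_\alpha\subset\Sc$. So the traces on
$\Sigma_\alpha$ and $\Sigma_\alpha+2\Ge_\alpha$ are continuous from
$H^1(\Yc^*)$ to $L^2$.
\item[(c)] $\int_{\Yc^*}y_3\,dy=0$, because $y\mapsto(y_1+1,y_2,-y_3)$ preserves
$\Sc$.
\end{itemize}

\subsection{A density result}

The space $H^1_{per}(\Yc^*)$ consists of the $\psi\in H^1(\Yc^*)$ with
$\psi(y+2\Ge_\alpha)=\psi(y)$ on $\Sigma_\alpha$ for $\alpha=1,2$. Such
functions are extended periodically to $\Sc$.

\begin{lemma}\label{Ldens}
The functions $\psi$ with $\psi$ and $\nabla\psi$ bounded are dense in
$H^1_{per}(\Yc^*)$.
\end{lemma}

\begin{proof}
The blocks are boxes at positive distance from each other. Hence $\psi$ agrees
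on them with a periodic function of $H^1_{loc}(\R^3)$, which can be mollified.
After subtracting it, we may assume that $\psi=0$ on the blocks. The rest of
$\Sc$ consists of the pieces of yarn between consecutive blocks. Each is a
bi-Lipschitz image of a box, and $\psi$ vanishes on its two end faces. On a box,
such a function is a limit in $H^1$ of smooth functions vanishing near these two
faces. We transport them back and extend them by zero to the blocks.
\end{proof}

\section{The non-linear elasticity problem}\label{S4}

Let $a\in L^\infty(\Yc^*)$, extended periodically, be a fourth order tensor with
$a_{ijkl}=a_{jikl}=a_{klij}$. We assume that for some $c_0>0$
\[
Q(y,S):=a(y)S:S\ge c_0|S|^2\qquad
\text{for a.e. $y$ and all symmetric matrices $S$.}
\]
The textile is clamped along $\gamma=(0,L)\times\{0\}$. Thus the admissible set
$\GV$ consists of the $v\in H^1(\Oe)^3$ equal to the identity map $I_d$ on
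$\partial\Oe\cap(\gamma\times\R)$. Given $f\in L^2(\om)^3$, the applied force is
$f_\e=(\e^2f_1,\e^2f_2,\e^3f_3)$, and the total energy is
\[
\Jc_\e(v)=\int_{\Oe}Q\Big(\frac x\e,E(v)\Big)dx-\int_{\Oe}f_\e\cdot(v-I_d)\,dx
\]
if $\det\nabla v>0$ a.e., and $\Jc_\e(v)=+\infty$ otherwise. We study
\[
m_\e=\inf_{v\in\GV}\Jc_\e(v)\le\Jc_\e(I_d)=0 .
\]

\section{Preliminary estimates}\label{S5}

Up to a null set, $\om$ is tiled by the squares $\om_\xi=\xi+\e\Yc'$ with
$\xi\in2\e\Z^2$. The unfolding of a function $\phi$ on $\Oe$ is
$\Te\phi(x',y)=\phi(\xi+\e y)$ for $x'\in\om_\xi$ and $y\in\Yc^*$. A change of
variables in each cell gives
\begin{equation}\label{unf}
\int_{\Oe}\phi\,dx=\frac\e4\int_{\om\times\Yc^*}\Te\phi\,dx'dy .
\end{equation}
Below, $\|\cdot\|$ is the $L^2$ norm over $\om$ or $\om\times\Yc^*$. By
\eqref{unf}, $\|\Te f_i\|\le C\|f_i\|$. Also $\Te f\to f$ in
$L^2(\om\times\Yc^*)^3$: this is clear for $f\in C(\overline\om)^3$ and follows
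in general by density.

In this section $v\in\GV$ has finite energy and $u=v-I_d$. We set
\[
\Ec=\e^{-2}\Te E(v),\qquad \delta=\|\Ec\|,\qquad
\fu=\Te\big(\e^{-2}u_1,\,\e^{-2}u_2,\,\e^{-1}u_3\big),
\]
so that
\begin{equation}\label{energy}
\frac{\Jc_\e(v)}{\e^5}
=\frac14\int_{\om\times\Yc^*}\big(Q(y,\Ec)-\Te f\cdot\fu\big)\,dx'dy .
\end{equation}
Constants do not depend on $\e$, $v$ or $f$.

\subsection{The decomposition and the matching identity}

On each square $\om_\xi\subset\om$, apply Lemma \ref{Lrig} to
$y\mapsto\e^{-1}v(\xi+\e y)$. Write the rotation as $\GI+\e A$ and the remainder
as $\e^2w$. This gives a vector $U(x')$, a matrix $A(x')$ and a field $w(x',y)$,
all constant in $x'$ on each square, such that
\begin{equation}\label{dec}
\Te u=U+\e^2Ay+\e^3w,\qquad \|w\|_{L^2(\om;H^1(\Yc^*))}\le C\delta .
\end{equation}
Since $\GI+\e A$ is a rotation,
\begin{equation}\label{rot}
A+A^T=-\e A^TA .
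\end{equation}
To account for the clamping, we add one row of squares below $\gamma$, on which
$U$, $A$ and $w$ are zero. Put $\om^+=(0,L)\times(-2\e,L)$ and
\[
D_\alpha\phi(x')=\frac{\phi(x'+2\e\Ge_\alpha)-\phi(x')}{2\e},\qquad
G_\alpha=\frac{D_\alpha U-\e A\Ge_\alpha}{\e^2}.
\]

\begin{lemma}\label{Lmatch}
If $x'$ and $x'+2\e\Ge_\alpha$ lie in squares of $\om^+$, then
\begin{gather}
G_\alpha(x')+D_\alpha A(x')\,y
=\tfrac12\big(w(x',y+2\Ge_\alpha)-w(x'+2\e\Ge_\alpha,y)\big)
\quad\text{for a.e. }y\in\Sigma_\alpha,\label{match}\\
|G_\alpha(x')|+|D_\alpha A(x')|\le
C\big(\|w(x',\cdot)\|_{H^1(\Yc^*)}+\|w(x'+2\e\Ge_\alpha,\cdot)\|_{H^1(\Yc^*)}\big).
\label{jump}
\end{gather}
\end{lemma}

\begin{proof}
The two traces of $u$ on the common face agree, that is,
$\Te u(x'+2\e\Ge_\alpha,y)=\Te u(x',y+2\Ge_\alpha)$ for $y\in\Sigma_\alpha$.
Across $\gamma$ this is the boundary condition. Inserting \eqref{dec} and
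dividing by $2\e^3$ gives \eqref{match}.

The left side of \eqref{match} is an affine function on an open subset of the
plane $y_\alpha=0$. By (b), its coefficients $G_\alpha$ and $(D_\alpha A)\Ge_j$,
$j\ne\alpha$, are bounded by the right side of \eqref{jump}. Finally,
$2\e^2D_\alpha A$ is a difference of two rotations, and each column of a
rotation is the vector product of the other two. Hence
$|(D_\alpha A)\Ge_\alpha|\le\sum_{j\ne\alpha}|(D_\alpha A)\Ge_j|$.
\end{proof}

\subsection{Estimates of the rigid motions}

Let $H^1_\gamma(\om)$ be the space of functions in $H^1(\om)$ that vanish on
$\gamma$.

\begin{lemma}\label{Lkorn}
There are $\wt A\in H^1_\gamma(\om)^{3\times3}$ and $\wt U\in H^1_\gamma(\om)^3$
such that
\begin{equation}\label{korn}
\begin{aligned}
\|\wt A\|_{H^1(\om)}+\e^{-1}\|\wt A-A\|&\le C\delta,\\
\|\wt U_3\|_{H^1(\om)}+\e^{-1}\|\wt U_3-U_3\|&\le C\e\delta,\\
\|\wt U_\alpha\|_{H^1(\om)}+\e^{-1}\|\wt U_\alpha-U_\alpha\|&\le C\e^2(\delta+\delta^2).
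\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $U_\xi$ and $A_\xi$ be the values on $\om_\xi$, and put
$r_\xi(x')=U_\xi+\e A_\xi(x'-\xi)$. For $\eta=\xi+2\e\Ge_\alpha$,
\begin{equation}\label{nb}
A_\eta-A_\xi=2\e D_\alpha A,\qquad
r_\eta(x')-r_\xi(x')=2\e^3G_\alpha+2\e^2(D_\alpha A)(x'-\eta),
\end{equation}
with $G_\alpha$ and $D_\alpha A$ evaluated on $\om_\xi$. On $\om_\xi$, let $\mu$
be the sum of the values of $\|w\|_{H^1(\Yc^*)}$ on $\om_\xi$ and on the at most
eight squares touching it. Then $\|\mu\|\le C\delta$. Since $\mu$ is constant on
squares of side $2\e$, also $\e\mu\le C\delta$ a.e.

For each node $z\in\overline\om$ of the grid, choose a square
$\om_\eta\subset\om^+$ with vertex $z$, taking it in the added row if $z_2=0$.
Set $\wt A(z)=A_\eta$ and $\wt U(z)=r_\eta(z)$, and interpolate bilinearly on
each square. The resulting fields are continuous and vanish on $\gamma$.

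Two squares with a common vertex are joined by crossing at most two sides that
end at this vertex. So, by \eqref{jump} and \eqref{nb}, the bilinear functions
$\wt A-A_\xi$ and $\wt U-r_\xi$ are bounded by $C\e\mu$ and $C\e^3\mu$ at the
vertices of $\om_\xi$. The same bounds hold in $\om_\xi$, and they hold for the
gradients with one factor $\e$ less. Thus, a.e. in $\om$,
\begin{equation}\label{pt}
|\wt A-A|+\e|\nabla\wt A|\le C\e\mu,\qquad
|\partial_\alpha\wt U-\e A\Ge_\alpha|\le C\e^2\mu .
\end{equation}
As $|r_{\xi,i}-U_i|\le2\e^2(|A_{i1}|+|A_{i2}|)$ on $\om_\xi$, we also get
\begin{equation}\label{pt2}
|\wt U_i-U_i|\le C\e|\nabla\wt U_i|+C\e^3\mu .
\end{equation}

The Poincar\'e inequality and \eqref{pt} give the first line of \eqref{korn},
and then $\|\wt U_3\|_{H^1(\om)}\le C\e\delta$. The embedding
$H^1(\om)\subset L^4(\om)$ and the bound $|\wt A-A|\le C\delta$ give
$\|A\|_{L^4(\om)}\le C\delta$. By \eqref{rot} and \eqref{pt},
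\[
|e_{\alpha\beta}(\wt U)|\le C\e^2\big(|A|^2+\mu\big),
\]
so Korn's inequality in $\om$ yields
$\|\wt U_\alpha\|_{H^1(\om)}\le C\e^2(\delta+\delta^2)$. The remaining terms of
\eqref{korn} are bounded by \eqref{pt2}.
\end{proof}

\subsection{Assumptions on the forces}

By \eqref{dec} and \eqref{korn}, $\|\fu_\alpha\|\le C(\delta+\delta^2)$ and
$\|\fu_3\|\le C\delta$. Hence \eqref{energy} gives a constant $C_1$, depending
only on $L$ and $\kappa$, such that
\begin{equation}\label{coer}
\frac{4\Jc_\e(v)}{\e^5}\ge
\big(c_0-C_1\|(f_1,f_2)\|\big)\delta^2-C_1\|f\|\,\delta .
\end{equation}
From now on we assume
\begin{equation}\label{small}
\|(f_1,f_2)\|_{L^2(\om)}\le C^*:=\frac{c_0}{2C_1}.
\end{equation}
Then \eqref{coer} shows that, for all $\e$ and all $v\in\GV$,
\begin{equation}\label{bound}
\Jc_\e(v)\le0\quad\Longrightarrow\quad\delta\le C\|f\| .
\end{equation}
Together, \eqref{coer} and \eqref{bound} imply that $m_\e/\e^5$ is bounded.

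\begin{remark}\label{Rsmall}
Assumption \eqref{small} is used only to get a bound on $\delta$ as in
\eqref{bound}. The condition $\|f\|\le C^*$ of \cite[Section 5.3]{GOW} is chosen
there to ensure this same bound. So the theorems below cover all the forces
admitted in \cite{GOW}, whichever of the two constants is larger.
\end{remark}

\section{Asymptotic behavior}\label{S6}

The limit fields belong to $\DD=\UU\times L^2(\om;H^1_{per}(\Yc^*))^3$, where
\[
\UU=\big\{\Uc\in H^1(\om)^2\times H^2(\om)\;\big|\;
\Uc=0,\ \nabla\Uc_3=0\text{ on }\gamma\big\}.
\]
For $\Uc\in\UU$ we write $\Uc'=(\Uc_1,\Uc_2)$ and
\[
\Zc(\Uc)=e(\Uc')+\tfrac12\nabla\Uc_3\otimes\nabla\Uc_3,\qquad
\GE(\Uc)=\Zc(\Uc)-y_3\nabla^2\Uc_3 .
\]

\subsection{The limit of the strain tensor}

The objects of Section \ref{S5} now carry an index $\e$.

\begin{lemma}\label{Llim}
Let $v_\e\in\GV$ have finite energy, with $\delta_\e$ bounded. Then there are a
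subsequence and $(\Uc,\wh u)\in\DD$ such that
\begin{align}
\fu_\e&\to\Uc-y_3\nabla\Uc_3
&&\text{strongly in }L^2(\om\times\Yc^*)^3,\label{cu}\\
\Ec_\e&\rightharpoonup\GE(\Uc)+e_y(\wh u)
&&\text{weakly in }L^2(\om\times\Yc^*)^{3\times3}.\label{cE}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1. The rigid motions.} By \eqref{korn} and Rellich's theorem, along a
subsequence
\[
A_\e\to A,\qquad \e^{-2}U_{\e,\alpha}\to\Uc_\alpha,\qquad
\e^{-1}U_{\e,3}\to\Uc_3\qquad\text{strongly in }L^2(\om),
\]
and all the limits have components in $H^1_\gamma(\om)$. Set $G_{\e,\alpha}=0$
on the last row or column of squares, where it is not defined. By \eqref{dec}
and \eqref{jump}, we may assume that $w_\e\rightharpoonup w$ in
$L^2(\om;H^1(\Yc^*))^3$ and $G_{\e,\alpha}\rightharpoonup G_\alpha$ in
$L^2(\om)^3$.

If $\phi_\e\to\phi$ in $L^2(\om)$, then $D_\alpha\phi_\e\to\partial_\alpha\phi$
in the sense of distributions. Therefore the relation
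$D_\alpha(\e^{-1}U_\e)-A_\e\Ge_\alpha=\e G_{\e,\alpha}$ gives
$A\Ge_\alpha=\partial_\alpha\Uc_3\,\Ge_3$. By \eqref{rot}, $A$ is
skew-symmetric, so
\begin{equation}\label{A}
A=\Ge_3\otimes\nabla\Uc_3-\nabla\Uc_3\otimes\Ge_3 .
\end{equation}
In particular $\nabla\Uc_3\in H^1_\gamma(\om)^2$, so $\Uc\in\UU$. Now \eqref{cu}
follows from \eqref{dec}. Using \eqref{rot} again,
\[
G_{\e,\alpha}\cdot\Ge_\beta+G_{\e,\beta}\cdot\Ge_\alpha
=\e^{-2}\big(D_\alpha U_{\e,\beta}+D_\beta U_{\e,\alpha}\big)
+A_\e\Ge_\alpha\cdot A_\e\Ge_\beta
\longrightarrow2\Zc_{\alpha\beta}(\Uc)
\]
in the sense of distributions. So the $2\times2$ matrix $H$ with entries
$H_{\beta\alpha}=G_\alpha\cdot\Ge_\beta$ satisfies $\sym H=\Zc(\Uc)$.

\smallskip
\emph{Step 2. The strain.} By \eqref{dec},
$\Te\nabla v_\e=(\GI+\e A_\e)+\e^2\nabla_yw_\e$, and the first term is a
rotation. Hence
\[
\Ec_\e=e_y(w_\e)+\e\sym\big(A_\e^T\nabla_yw_\e\big)
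+\tfrac{\e^2}2(\nabla_yw_\e)^T\nabla_yw_\e .
\]
The last two terms tend to zero in $L^1$, and $\Ec_\e$ is bounded in $L^2$. Thus
$\Ec_\e\rightharpoonup e_y(w)$ in $L^2$.

\smallskip
\emph{Step 3. The corrector.} Multiply \eqref{match} by
$\varphi\in C^\infty_c(\om)$, integrate in $x'$, and move the shift and the
difference quotient onto $\varphi$. The traces are weakly continuous by (b), so
we can pass to the limit. With $K=\nabla^2\Uc_3$ and \eqref{A}, we obtain a.e.
on $\om\times\Sigma_\alpha$
\begin{equation}\label{limmatch}
\tfrac12\big(w(x',y+2\Ge_\alpha)-w(x',y)\big)
=G_\alpha+(\partial_\alpha A)y
=G_\alpha-y_3K\Ge_\alpha+(Ky')_\alpha\Ge_3 .
\end{equation}
Put $b_\alpha=G_\alpha\cdot\Ge_3-K_{\alpha\alpha}$ and consider the polynomial
in $y$, with coefficients in $L^2(\om)$,
\[
P(x',y)=(H-y_3K)y'-y_3b+\big(\tfrac12Ky'\cdot y'+b\cdot y'\big)\Ge_3 .
\]
By direct computation, $P$ satisfies \eqref{limmatch} in place of $w$, and
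$e_y(P)=\sym H-y_3K=\GE(\Uc)$. So $\wh u=w-P$ is periodic and
$e_y(w)=\GE(\Uc)+e_y(\wh u)$.
\end{proof}

\subsection{The limit problem}

For $(\Uc,\wh u)\in\DD$, set
\begin{equation}\label{J}
\Jc(\Uc,\wh u)=\frac14\bigg(\int_{\om\times\Yc^*}
Q\big(y,\GE(\Uc)+e_y(\wh u)\big)\,dx'dy
-|\Yc^*|\int_\om f\cdot\Uc\,dx'\bigg).
\end{equation}
This is the limit energy of \cite{GOW} divided by $|\Yc'|=4$. The factor comes
from \eqref{unf}. It is omitted in the arXiv version of \cite{GOW} and does not
affect the minimizers.

\begin{theorem}\label{T1}
Under assumption \eqref{small}, $\Jc$ attains its minimum on $\DD$, and
\[
\lim_{\e\to0}\frac{m_\e}{\e^5}=\min_{(\Uc,\wh u)\in\DD}\Jc(\Uc,\wh u).
\]
\end{theorem}

\begin{proof}
\emph{Step 1. Lower bound.} Choose $v_\e\in\GV$ with
$\Jc_\e(v_\e)\le\min\{0,m_\e+\e^6\}$, and a subsequence along which $m_\e/\e^5$
tends to its lower limit. By \eqref{bound}, Lemma \ref{Llim} applies and gives a
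pair $(\Uc^*,\wh u^*)\in\DD$. In \eqref{energy}, the quadratic term is weakly
lower semicontinuous. The force term converges by \eqref{cu}, and the
contribution of $y_3\nabla\Uc^*_3$ vanishes by (c). Hence
\begin{equation}\label{low}
\Jc(\Uc^*,\wh u^*)\le\liminf_{\e\to0}\frac{m_\e}{\e^5}.
\end{equation}

\emph{Step 2. Upper bound.} Let $\Uc\in C^\infty(\overline\om)^3$ vanish near
$\gamma$. Let $\wh u$ be a finite sum of products $\varphi(x')\psi(y)$, where
$\varphi\in C^\infty_c(\om)$ and $\psi\in H^1_{per}(\Yc^*)^3$ is bounded
together with its gradient. Such pairs are dense in $\DD$. For $\wh u$ this
follows from Lemma \ref{Ldens}. For $\Uc$, extend by zero below $\gamma$, dilate
slightly about $(L/2,-L/2)$, and mollify. Define $v_\e=I_d+u_\e\in\GV$ by
\[
u_\e(x)=\e\,\Uc_3\Ge_3+\e^2\Uc'-\e x_3\nabla\Uc_3
-\tfrac{\e^2}2x_3|\nabla\Uc_3|^2\Ge_3+\e^3\wh u\Big(x',\frac x\e\Big).
\]
With $A$ given by \eqref{A} and $y=x/\e$, we have uniformly in $\Oe$
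\[
\nabla u_\e=\e A+\e^2\Big(\nabla\Uc'-y_3\nabla^2\Uc_3
-\tfrac12|\nabla\Uc_3|^2\Ge_3\otimes\Ge_3+\nabla_y\wh u\Big)+O(\e^3).
\]
So $\det\nabla v_\e>0$ for small $\e$. The matrix $A$ is skew-symmetric and
$A^TA=\nabla\Uc_3\otimes\nabla\Uc_3+|\nabla\Uc_3|^2\Ge_3\otimes\Ge_3$. Therefore
$\Ec_\e\to\GE(\Uc)+e_y(\wh u)$ and $\fu_\e\to\Uc-y_3\nabla\Uc_3$ uniformly. By
\eqref{energy} and (c), $\Jc_\e(v_\e)/\e^5\to\Jc(\Uc,\wh u)$. Since
$H^2(\om)\subset W^{1,4}(\om)$, the functional $\Jc$ is continuous on $\DD$, and
density gives
\begin{equation}\label{up}
\limsup_{\e\to0}\frac{m_\e}{\e^5}\le\inf_{\DD}\Jc .
\end{equation}

\emph{Step 3. Conclusion.} As $\inf_\DD\Jc\le\Jc(\Uc^*,\wh u^*)$, both
\eqref{low} and \eqref{up} are equalities. So the limit exists and
$(\Uc^*,\wh u^*)$ is a minimizer.
\end{proof}

\subsection{The cell problems}

Let $\psi\in H^1_{per}(\Yc^*)^3$, and take $b$ and $B$ from Korn's inequality in
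$\Yc^*$. Comparing the traces of $\psi-b-By$ on opposite faces gives
$|B\Ge_\alpha|\le C\|e_y(\psi)\|_{L^2(\Yc^*)}$. As $B$ is skew-symmetric, it
follows that $\|\psi-b\|_{H^1(\Yc^*)}\le C\|e_y(\psi)\|_{L^2(\Yc^*)}$. By the
Lax--Milgram theorem, for all symmetric $2\times2$ matrices $Z$ and $K$ there is
a unique $\chi_{Z,K}\in H^1_{per}(\Yc^*)^3$ of zero mean such that
\[
\int_{\Yc^*}a\big(Z-y_3K+e_y(\chi_{Z,K})\big):e_y(\psi)\,dy=0
\qquad\text{for all }\psi\in H^1_{per}(\Yc^*)^3 .
\]
It depends linearly on $(Z,K)$, and it minimizes
$\psi\mapsto\int_{\Yc^*}Q(y,Z-y_3K+e_y(\psi))\,dy$. Letting $(Z,K)$ run through
a basis gives the six cell problems of \cite{GOW}. Define the quadratic form
\[
Q^{hom}(Z,K)=\frac1{|\Yc^*|}\int_{\Yc^*}Q\big(y,Z-y_3K+e_y(\chi_{Z,K})\big)\,dy
\]
and the homogenized von-K\'arm\'an energy
\[
\Jc^{hom}_{vK}(\Uc)=\int_\om Q^{hom}\big(\Zc(\Uc),\nabla^2\Uc_3\big)\,dx'
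-\int_\om f\cdot\Uc\,dx' .
\]

\begin{theorem}\label{T2}
Under assumption \eqref{small}, $\Jc^{hom}_{vK}$ attains its minimum on $\UU$,
and
\[
\lim_{\e\to0}\frac{m_\e}{\e^5}
=\frac{|\Yc^*|}{4}\min_{\Uc\in\UU}\Jc^{hom}_{vK}(\Uc).
\]
\end{theorem}

\begin{proof}
Fix $\Uc\in\UU$. By linearity, the field
$\wh u(x',\cdot)=\chi_{\Zc(\Uc)(x'),\nabla^2\Uc_3(x')}$ belongs to
$L^2(\om;H^1_{per}(\Yc^*))^3$. It minimizes $\Jc(\Uc,\cdot)$, and the minimal
value is $\frac14|\Yc^*|\Jc^{hom}_{vK}(\Uc)$. Now apply Theorem \ref{T1}.
\end{proof}

\section{Comparison to \cite{GOW}}

Both proofs use the rigidity theorem and end with a lower and an upper bound.
The steps in between differ as follows.
\begin{itemize}
\item The extension into the holes (Lemma 2.1 and Proposition 3.1 of \cite{GOW})
is not needed.
\item The nonlinear Korn inequality for plates and the decomposition of plate
displacements (Lemmas 5.1 and 5.3 there) are imported in \cite{GOW} from
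\cite{BG,CDG}. They are replaced by Lemmas \ref{Lmatch} and \ref{Lkorn}, which
are proved above in full.
\item In Lemmas 6.3 and 6.4 of \cite{GOW}, unfolding theorems produce a corrector
for each field of the decomposition, and these are then recombined. Here there
is one remainder $w$, and the corrector is $w-P$.
\item The separate existence proof for the limit problem (Lemmas 6.5 and 6.6
there) is not needed, since the two bounds produce a minimizer.
\end{itemize}
The statement also gains slightly, because \eqref{small} puts no restriction on
the transverse force $f_3$.

\end{document}
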